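\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Expect}{\operatorname{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\CLIQUE}{\mathsf{CONGESTED}\text{-}\mathsf{CLIQUE}}

\title{The Complexity of $(\Delta+1)$ Coloring in Congested Clique:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chang, Fischer, Ghaffari, Uitto, and Zheng [PODC'19] that $(\Delta+1)$-list coloring takes $O(1)$ rounds in the congested clique. Like the later algorithm of Czumaj, Davies, and Parter [PODC'20], ours is deterministic.
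\begin{description}
\item[Algorithm:] Hash the vertices and the colors into parts, and color as much of each part as possible. Do this at most seven times, and send what is left to a single vertex.
\item[Analysis:] One inequality, valid for every $\Delta$, bounds the total palette size of the uncolored vertices. It follows from a variance bound and from greedy coloring in a random order. The recursion, the slack generation, the tail inequalities, and the degree invariants of the earlier proofs are not needed.
\end{description}
\end{abstract}

\section{Introduction, Related Work, and Our Result}

This paper gives a new proof that the congested clique can color a graph with $\Delta+1$ colors in a constant number of rounds. We first state the result and review its known proofs. Section~\ref{sec:overview} lists the standard tools and explains what is new, and Section~\ref{sec:proof} contains the proof.

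\paragraph{$(\Delta+1)$-list Coloring.}
The input is an $n$-vertex graph $G=(V,E)$ of maximum degree $\Delta$, with a palette $\Psi(v)$ of $\Delta+1$ colors at every vertex $v$. Every vertex must output a color from its palette, and adjacent vertices must output different colors. Ordinary $(\Delta+1)$-coloring is the case of equal palettes.

\paragraph{Model.}
In $\CLIQUE$~\cite{LPPP05}, the vertices are processors with distinct $O(\log n)$-bit IDs. A vertex starts out knowing its neighbors and its palette. In one synchronous round, it may send a separate $O(\log n)$-bit message to every other vertex, adjacent or not. Local computation is free. As in~\cite[Section~2]{CFGUZ19}, a color is written with $O(\log n)$ bits.

\paragraph{State of the Art for Coloring in $\CLIQUE$.}
Parter~\cite{Par18} solved the problem in $O(\log\log\Delta\cdot\log^*\Delta)$ rounds, and Parter and Su~\cite{PS18} in $O(\log^*\Delta)$ rounds. Chang et al.~\cite[Theorem~1.1]{CFGUZ19} then achieved $O(1)$ rounds, with success probability $1-1/\poly(n)$. For $\Delta\ge\log^{4.1}n$, they partition both the vertices and the colors at random. Our proof also starts from this idea. For smaller $\Delta$, they sparsify and simulate the $\LOCAL$ algorithm of Chang, Li, and Pettie~\cite{CLP18}, and finish with graph shattering.

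The simplest previous proof that we know, and the closest to ours, is due to Czumaj, Davies, and Parter~\cite{CDP21}. They showed that partitioning alone suffices for all $\Delta$, and that it can be derandomized. Their algorithm splits an instance with degree parameter $\ell$ into $\ell^{0.1}$ parts. One part gets no colors, which creates slack in the others. It recurses on the parts that have colors, then recurses on the left-over part, and then colors a separate graph of bad vertices. The analysis maintains a three-part invariant on degrees and palette sizes, bounds the bad vertices and bad parts by a higher-moment tail inequality~\cite{BR94}, and follows the instance sizes through nine levels of recursion. Coy et al.~\cite{CCDM23} extended the result to palettes of size $\deg(v)+1$, with a more involved algorithm based on a hierarchy of parts.

\paragraph{Our Result.}
We prove the main theorem of~\cite{CFGUZ19}, in the stronger deterministic form of~\cite{CDP21}.

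\begin{theorem}\label{thm:main}
For every $\Delta$, a $(\Delta+1)$-list coloring can be computed deterministically in $O(1)$ rounds of $\CLIQUE$.
\end{theorem}

Our contribution is the proof. The algorithm is a loop with at most seven iterations, and all parts play the same role. The analysis is one inequality (Lemma~\ref{lem:phase}), proved with first and second moments. The only result on distributed computing that we use without proof is Lenzen's routing, which the earlier proofs use too. We do not treat the separate theorems of~\cite{CFGUZ19} on massively parallel and centralized local computation.

\section{Technical Overview: Tools and New Ingredients}\label{sec:overview}

\paragraph{Notation.}
The algorithm maintains a proper partial coloring, and $U$ is the set of uncolored vertices. For $v\in U$, let $N(v)$ be its set of uncolored neighbors. From now on, $\Psi(v)$ is the original palette minus the colors taken by neighbors of $v$. A vertex loses at most one color per colored neighbor, so at all times
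\begin{equation}\label{eq:basic}
|N(v)|<|\Psi(v)|\le \Delta+1\le n .
\end{equation}
In particular, the coloring can always be completed greedily. The \emph{size} of the remaining instance is $S=\sum_{v\in U}|\Psi(v)|$. We assume that $n\ge2$ and that every vertex knows all IDs, which takes one round.

\subsection{Tools}

\paragraph{Routing.} The following result lets a vertex collect any $O(n)$ messages.

\begin{lemma}[Lenzen~\cite{Len13}]\label{lem:routing}
If every vertex has $O(n)$ messages to send and $O(n)$ messages to receive, each of $O(\log n)$ bits, then all of them can be delivered deterministically in $O(1)$ rounds.
\end{lemma}

\paragraph{Hashing.}
By interpolation, a uniformly random polynomial of degree at most two over $\mathbb F_{2^t}$ takes independent uniform values at any three distinct points. Let $k\le 2^t$ be a power of two. Keeping $\log_2 k$ bits of each value gives a \emph{$3$-wise independent} function $h:\{0,1\}^t\to\mathbb Z_k$ with uniform values. It is described by a \emph{seed} of $3t$ bits.

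\paragraph{Choosing a Seed.}
The method of conditional expectations finds a seed that is no worse than average. The version below is standard~\cite{CPS20,CDP21}; Appendix~\ref{app:seed} recalls its short proof.

\begin{lemma}\label{lem:seed}
Suppose that seeds have $O(\log n)$ bits, and that each vertex $v$ knows a function $f_v$ from seeds to integers in $[0,\poly(n)]$. In $O(1)$ rounds, the vertices can deterministically agree on a seed at which $\sum_v f_v$ is at most its average over all seeds.
\end{lemma}

\subsection{The New Ingredients, In Brief}

\paragraph{Ingredient 1 --- Partitioning without Slack.}
Split the vertices and the colors at random into $k$ parts. A vertex with $k\mu$ colors and almost as many neighbors keeps about $\mu\pm\sqrt\mu$ of each, so it may well be short of colors. The proofs in~\cite{CFGUZ19,CDP21} create slack to make such a shortage very unlikely. We allow the shortage. If the part is colored greedily in a random order, the vertex can fail only when it comes among roughly the last $\sqrt\mu$ vertices of its neighborhood. This has probability about $1/\sqrt\mu$.

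The random-order argument itself is classical: it is the usual proof of the Caro--Wei bound~\cite{AS16}. Flin and Mittal~\cite{FM24} and Assadi and Yazdanyar~\cite{AY25} combine random-order greedy coloring with color sampling, for two-party protocols and for sublinear algorithms, respectively. Coy et al.~\cite{CCDM23} also exploit a greedy order inside their parts, namely the order by degree.

\paragraph{Ingredient 2 --- A Single Measure of Progress.}
We take $k\approx\sqrt{S/n}$, so that every part fits at one vertex right away. One phase then multiplies $S$ by at most $3(n/S)^{1/4}(|U|/n)^{1/2}$. This holds for every instance satisfying~\eqref{eq:basic}, however uneven its degrees, so there is nothing else to maintain between phases. The factor $(n/S)^{1/4}$ makes the first phase color all but an $O(\Delta^{-1/4})$ fraction of the vertices. After that, the factor $(|U|/n)^{1/2}$ is $O(\Delta^{-1/8})$ in every phase.

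\section{Coloring of All Graphs via Graph Partitioning}\label{sec:proof}

We analyze one partition in Section~\ref{sec:partition}, and turn it into an algorithm in Section~\ref{sec:algorithm}.

\subsection{Graph Partitioning}\label{sec:partition}

Fix a proper partial coloring with $S\ge n$. Give each $v\in U$ the \emph{weight} $w_v=|\Psi(v)|$, so that the total weight is $S$. Let $k$ be the power of two with
\[
k^2\le S/n<4k^2 .
\]

\paragraph{The Partition.}
Sort $U$ by nonincreasing weight, breaking ties by ID. Cut the sorted list into groups $A_0,A_1,\ldots$ of $k$ consecutive vertices; the last group may be smaller. Encode the group indices and the colors as distinct $O(\log n)$-bit strings, and let $h$ be a $3$-wise independent function from these strings to $\mathbb Z_k$. The parts $B_i$ and $C_i$, for $i\in\mathbb Z_k$, are as follows.
\begin{description}
\item[Vertices:] The $r$th vertex of $A_j$ joins $B_{h(j)+r}$. Thus each part gets at most one vertex from each group.
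\item[Colors:] The color $c$ joins $C_{h(c)}$.
\end{description}
For $v\in B_i$, define
\[
a_v=1+|N(v)\cap B_i|,\qquad b_v=|\Psi(v)\cap C_i|,\qquad \mu_v=w_v/k .
\]
The \emph{error} of $v$ is $e_v=x_v+y_v$, where
\[
x_v=\max\{a_v-\mu_v,\,0\},\qquad y_v=|b_v-\mu_v| .
\]
Call $v$ \emph{active} if $e_v\le\mu_v$.

\begin{lemma}\label{lem:partition}
The partition has the following properties.
\begin{description}
\item[i) Size of a Part:] For every $h$ and $i$, the sum of $a_v+b_v$ over the active $v\in B_i$ is at most $15n$.
\item[ii) Coloring a Part:] For every $h$ and $i$, some of the active vertices $v\in B_i$ can be properly colored from their lists $\Psi(v)\cap C_i$ so that the rest of $B_i$ has weight at most $\sum_{v\in B_i}ke_v$.
\item[iii) Total Error:] Over the choice of $h$, we have $\Expect\bigl[\sum_{v\in U}ke_v\bigr]\le3\sqrt{k|U|S}$.
\end{description}
\end{lemma}

\begin{proof}
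\textbf{i) Size of a Part:}
A vertex of $A_0$ has weight at most $n$. For $j\ge1$, a vertex of $A_j$ has at most the average weight of the $k$ vertices of $A_{j-1}$. Hence $B_i$ has weight at most $n+S/k$. An active vertex satisfies $a_v+b_v\le2\mu_v+e_v\le3w_v/k$. So the sum in question is at most $3n/k+3S/k^2\le15n$.

\medskip\noindent\textbf{ii) Coloring a Part:}
Go through $B_i$ in a uniformly random order. Give each active vertex $v$ a color of $\Psi(v)\cap C_i$ that no earlier neighbor has taken, if there is one. The position of $v$ among the $a_v$ vertices of $\{v\}\cup(N(v)\cap B_i)$ is uniform, and $v$ is colored whenever this position is at most $b_v$. So an active vertex $v$ stays uncolored with probability at most
\[
\max\Bigl\{0,\;1-\frac{b_v}{a_v}\Bigr\}
\;\le\;1-\frac{\mu_v-y_v}{\mu_v+x_v}
\;=\;\frac{e_v}{\mu_v+x_v}
\;\le\;\frac{e_v}{\mu_v}.
\]
The bound $e_v/\mu_v$ also holds for an inactive vertex, because it then exceeds $1$. The expected uncolored weight is therefore at most $\sum_{v\in B_i}w_ve_v/\mu_v=\sum_{v\in B_i}ke_v$, and some order does at least this well.

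\medskip\noindent\textbf{iii) Total Error:}
If $Z$ is a sum of pairwise independent indicator variables, then
\begin{equation}\label{eq:var}
\Expect\bigl[\,|Z-\Expect[Z]|\,\bigr]\le\sqrt{\operatorname{Var}[Z]}\le\sqrt{\Expect[Z]} .
\end{equation}
Fix $v\in A_j$ and condition on $h(j)$, which determines the part $B_i$ containing $v$. The other values of $h$ remain uniform and pairwise independent. We apply~\eqref{eq:var} twice.
\begin{itemize}
\item The number $b_v$ counts the colors $c\in\Psi(v)$ with $h(c)=i$. Its mean is $\mu_v$, so $\Expect[y_v]\le\sqrt{\mu_v}$.
\item The number $Z=a_v-1$ counts the indices $j'\ne j$ for which $A_{j'}$ puts a neighbor of $v$ into $B_i$. That event depends only on $h(j')$ and has probability $|N(v)\cap A_{j'}|/k$. So $\Expect[Z]\le\mu_v$ by~\eqref{eq:basic}. Hence $x_v\le1+|Z-\Expect[Z]|$, and $\Expect[x_v]\le1+\sqrt{\mu_v}$.
\end{itemize}
Thus $\Expect[ke_v]\le k+2\sqrt{kw_v}$. By Cauchy--Schwarz, the sum over $v\in U$ is at most $k|U|+2\sqrt{k|U|S}$. Finally, $k|U|\le k^2n\le S$, so $k|U|\le\sqrt{k|U|S}$.
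\end{proof}

\subsection{The Congested Clique Algorithm}\label{sec:algorithm}

\paragraph{Implementation of One Phase.}
A phase chooses a partition with small total error and colors its parts in parallel. The weights stay fixed during the phase.

\begin{lemma}\label{lem:phase}
If $S\ge n$, then the partial coloring can be extended, deterministically and in $O(1)$ rounds, so that the set $U'\subseteq U$ of vertices left uncolored satisfies
\[
\sum_{v\in U'}w_v\;\le\;3\Bigl(\frac nS\Bigr)^{1/4}\Bigl(\frac{|U|}{n}\Bigr)^{1/2}S .
\]
Since palettes only shrink, the same bound holds for the size of the new instance.
\end{lemma}

\begin{proof}
The phase has four steps.
\begin{enumerate}
\item Each $v\in U$ sends $w_v$ to all vertices. Now everyone knows $S$, $k$, and the groups. So each $v\in U$ can compute its error for any seed of $h$, without communication.
\item Apply Lemma~\ref{lem:seed} with $f_v=ke_v$ for $v\in U$, and $f_v=0$ otherwise. These values are integers in $[0,2n^2]$. By Property~iii), the chosen $h$ has $\sum_{v\in U}ke_v\le3\sqrt{k|U|S}$.
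\item The $k\le n$ vertices with the smallest IDs serve as the leaders of the $k$ parts. Each active $v\in B_i$ sends the sets $N(v)\cap B_i$ and $\Psi(v)\cap C_i$ to the leader of $B_i$, in at most $a_v+b_v$ messages tagged with its ID. By Property~i) and Lemma~\ref{lem:routing}, this takes $O(1)$ rounds.
\item Each leader finds a proper partial coloring of its active vertices, from the lists it received, that maximizes the colored weight. It sends these vertices their colors, and they inform their neighbors.
\end{enumerate}
The result is proper: different parts use disjoint sets of colors, and $\Psi(v)$ excludes the colors of neighbors colored in earlier phases. By Property~ii), the weight of $U'$ is at most $\sum_{v\in U}ke_v\le3\sqrt{k|U|S}$. Substituting $k\le(S/n)^{1/2}$ gives the claim.
\end{proof}

\paragraph{The Whole Algorithm.}
Run seven phases, stopping early if $S<n$. Then send $N(v)$ and $\Psi(v)$, for all remaining $v\in U$, to one vertex. This vertex completes the coloring greedily and sends out the colors.

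\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:basic}, the last step collects at most $2S$ messages and colors every remaining vertex. In view of Lemmas~\ref{lem:routing} and~\ref{lem:phase}, it is enough to show that $S=O(n)$ at that point. This is clear if we stop early, so suppose that all seven phases are run.

Write $D=\Delta+1$. In the first phase, $|U|=n$ and every weight equals $D$, so Lemma~\ref{lem:phase} gives $D|U'|\le3nD^{3/4}$. From then on, therefore,
\[
S\le3nD^{3/4}\qquad\text{and}\qquad |U|\le3nD^{-1/4}.
\]
By Lemma~\ref{lem:phase} and $n/S\le1$, each later phase multiplies $S$ by at most $3(3D^{-1/4})^{1/2}\le6D^{-1/8}$. After six such phases,
\[
S\le3nD^{3/4}\cdot\bigl(6D^{-1/8}\bigr)^6=O(n).\qedhere
\]
\end{proof}

\begin{remark}
Local computation can be made polynomial. There are only $\poly(n)$ seeds, and in Step~4 a leader only needs an order that meets the bound of Property~ii). It can build one vertex by vertex, applying conditional expectations to the total weight of the active vertices $v$ whose position exceeds $b_v$. These expectations are explicit: if $v$ is not yet placed and $p$ of its neighbors in $B_i$ are, then its position is uniform on $\{p+1,\ldots,a_v\}$.
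\end{remark}

\appendix

\section{Proof of Lemma~\ref{lem:seed}}\label{app:seed}

\begin{proof}
The vertices fix the seed in $O(1)$ steps of at most $\lfloor\log_2n\rfloor$ bits each. In one step, the current prefix has at most $n$ extensions, and each is assigned to its own vertex in order of ID. For every extension, each vertex $v$ sends the assigned vertex the sum of $f_v$ over all seeds that begin with that extension. There are $\poly(n)$ seeds, so this sum has $O(\log n)$ bits. Each assigned vertex adds up what it received and sends the total to everyone. All vertices adopt the first extension with the smallest total. The extensions split the remaining seeds into sets of equal size, so the average of $\sum_vf_v$ over the remaining seeds does not increase. After the last step, one seed remains.
\end{proof}

\end{document}
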